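\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Amplitudes for 2-d Self-Avoiding Walks on a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scaling limit of one long self-avoiding walk on a cylinder of circumference $L$, for which only Monte Carlo estimates were available. Its free energy, at any fugacity and with any weight for winding, is a bilinear sum over Bethe roots. We expand this sum about the critical point with explicit coefficients through third order. For the universal amplitudes of the winding number variance and of the confinement free energy we obtain $A=0.4755(1)$ and $B=0.6755(2)$, where simulations gave $0.475(4)$ and $0.675(2)$. This accounts for the disagreement with the conformal value $A=4/3\pi$. The number of parallel contacts along a height $h$ scales as $h/L^{23/12}$. The derivation rests on the usual assumptions of integrable field theory.
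\end{abstract}

\maketitle

The critical exponents of 2-d self-avoiding walks (SAW's) have long been known \cite{nienhuis}, but much less is known about their universal amplitudes. A long walk on a cylinder is a case in point. This geometry was proposed \cite{bennett} to test Cardy's prediction \cite{cardy} that an interaction between parallel steps changes the exponent $\gamma$. It was simulated by Frauenkron, Causo and Grassberger (FCG) \cite{fcg}.

Take a walk of $N\gg L^{4/3}$ steps on a cylinder of circumference $L$. Let $h$ be its extension along the axis, $W$ the number of turns it makes, and $\mu(L)$ its connectivity constant. Let $R$ be the rms end-to-end distance of a planar walk of the same length. Scaling gives
\begin{equation}
\begin{gathered}
\langle W^2\rangle=A\,\frac hL,\qquad N\ln\frac{\mu_\infty}{\mu(L)}=B\,\frac hL,\\
\frac hL=D\left(\frac RL\right)^{4/3},
\end{gathered}\label{amp}
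\end{equation}
with universal $A$, $B$ and $D$. FCG measured all three. They found that $A$ lies far above the value $4/3\pi=0.4244$ suggested by the planar winding law \cite{ds}. They also found $n_\|\sim h/L^{1.92\pm0.03}$ parallel contacts, where Cardy's argument requires $Ch/L$.

The failure of that argument has since been explained by Jacobsen, Nivesvivat and Saleur \cite{jns}. The amplitudes are a different problem, because they belong to an off-critical theory. Integrable field theory has given amplitude ratios in the plane \cite{cm} and the scaling functions of \emph{closed} loops on a cylinder \cite{fs,zam}. We know of no calculation for the open chain.

The aim of this paper is to supply one. We assume two things, both standard and neither proved mathematically:

(i) The scaling limit of the O($n$) loop model is the sine-Gordon theory \cite{fs,zam}, as regularized on the light-cone lattice \cite{ddv}.

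(ii) Its Baxter functions have the Wronskian relation and the analyticity in the twist stated below \cite{blz,lz}.

Our main new results are eqs.~(\ref{series}) and (\ref{sums}), which hold for every twist and charge, and the amplitudes in table~\ref{tab2}.

Give each walk the weight $x^Ne^{2\pi isW}$. For $h\gg L$ the total weight of walks with extension $h$ decays as $\exp(-2\pi e\,h/L)$. Near $x_c=1/\mu_\infty$, $e$ depends only on $s$ and on $\tau\propto L^{4/3}\ln(x_c/x)$, and it is even in $s$. Long walks are governed by the divergence of the sum over $h$. Thus $x=1/\mu(L)$ corresponds to the zero $\tau_*<0$ of $e(\tau,0)$. There $N/h=-(2\pi/L)\,x\partial_xe$, and the second moment of $W$ follows by differentiating in $s$. Hence
\begin{equation}
A=\frac{\partial_s^2e}{2\pi},\qquad B=-2\pi\tau\,\partial_\tau e\qquad\text{at }(\tau_*,0).\label{AB}
\end{equation}

For $n=0$ the sine-Gordon coupling is $\beta^2=16\pi/3$. Polymer lines are soliton trajectories, and the soliton mass $M$ is the inverse correlation length \cite{zam}. The variable $\tau$ is proportional to the square of the coefficient of the cosine, so $\tau<0$ is reached by analytic continuation \cite{fsz}. Our walk is the lowest level of topological charge $k=1$ \cite{frt}, with twist $s$. For general $k$ put
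\begin{equation}
a=\frac k2+\frac{4s}3,\qquad \bar a=\frac k2-\frac{4s}3 .
\end{equation}
At $\tau=0$ the level is $e_0=\frac38(a^2+\bar a^2)-\frac1{12}$. For $k=1$ this is $\frac5{48}+\frac43s^2$, which contains the known one-leg exponent and the planar winding law.

On the light-cone lattice the Bethe roots form two families. The right movers lie at $\lambda=\lambda_j$ and the left movers at $\lambda=\tau/\bar\lambda_j$, with $\lambda_j,\bar\lambda_j>0$. Let $q=e^{2\pi i/3}$ and
\begin{align*}
Q(\lambda)&=\prod_j\Big(1-\frac{\lambda}{\lambda_j}\Big)\prod_j\Big(1-\frac{\tau}{\lambda\bar\lambda_j}\Big),\\
\phi(\lambda)&=(1+\lambda/\Lambda)^m\,(1+\tau/\Lambda\lambda)^{\bar m},
\end{align*}
where $m+\bar m$ is the number of sites and $\Lambda$ is the cutoff. At each root
\begin{equation}
e^{2\pi ia}\,\frac{Q(q^2\lambda)}{Q(q^{-2}\lambda)}=-\frac{\phi(q\lambda)}{\phi(\lambda/q)} .\label{bethe}
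\end{equation}
Define the subtracted power sums
\begin{equation}
\zeta_r=\sum_j\lambda_j^{-r}-\frac{m\,(-\Lambda)^{-r}}{2\cos(2\pi r/3)},\label{zeta}
\end{equation}
and similarly $\bar\zeta_r$.

Up to a constant, $L$ times the right-moving part of the energy is $-\sum\Theta(\lambda)$. The sum runs over all roots, and $e^{i\Theta}=[(1+q\lambda/\Lambda)/(1+\lambda/q\Lambda)]^m$ \cite{ddv}. For the right movers we take $\Theta$ from the logarithm of eq.~(\ref{bethe}). Their mutual phases cancel in pairs, and their quantum numbers do not depend on $\tau$. What remains of $\sum\Theta$ is
\[
2\sum_{r\ge1}\sin\frac{4\pi r}3\;\frac{\tau^r}{r}\,\bar\zeta_r\sum_j\lambda_j^{-r}.
\]
For the left movers we expand $\Theta$ directly. This supplies the subtraction in eq.~(\ref{zeta}), up to a bulk term independent of the state. We drop that term, since the empty cylinder has zero energy at $n=0$. The left-moving part of the energy changes by the same amount, so
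\begin{equation}
e(\tau,s)=e_0-\frac2\pi\sum_{r\ge1}\sin\frac{4\pi r}3\;\frac{\tau^r}{r}\,\zeta_r\bar\zeta_r .\label{energy}
\end{equation}

Now let $m\simeq\bar m\to\infty$ with $m/\Lambda^{3/2}$ fixed, and absorb the subtractions into $Q$. Then $Q(\lambda)=Q_R(\lambda)Q_L(\tau/\lambda)$, where $Q_R=\exp(-\sum_r\zeta_r\lambda^r/r)$ is entire, and the right hand side of eq.~(\ref{bethe}) becomes $-1$. Equations (\ref{AB}), (\ref{bethe}) and (\ref{energy}) determine $A$ and $B$ exactly. They hold for either sign of $\tau$.

To evaluate them we expand in $\tau$. At $\tau=0$ the two families decouple. With a scale of $\lambda$ that does not depend on $a$, one has \cite{blz}
\begin{equation}
-\zeta_1=g(a)\equiv\frac{\Gamma(a+\frac23)}{\Gamma(a+\frac13)} .
\end{equation}
For $\tau\neq0$ the right movers feel the left movers only through $Q_L=\exp\sum_rb_r\lambda^{-r}$, where $b_r=-\tau^r\bar\zeta_r/r$. We describe their response by four functions $z,X,\Psi,\Phi$ of $a$:
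\begin{align}
-\zeta_1/g&=1+Xgb_1-\Psi g^2b_2-\tfrac12\Phi g^2b_1^2+O(\tau^3),\nonumber\\
\zeta_2/g^2&=z-2\Psi gb_1+O(\tau^2).\label{resp}
\end{align}
The same $\Psi$ occurs twice because the Jacobian of the Bethe equations in $\ln\lambda_j$ is symmetric. The left movers obey the same formulas, and a bar means evaluation at $\bar a$. The term $r=3$ is absent from eq.~(\ref{energy}). With $y=(\sqrt3/\pi)\,\tau g\bar g$, substitution gives
\begin{align}
e={}&e_0+y+\frac{\pi}{\sqrt3}\Big[X+\bar X-\frac{z\bar z}2\Big]y^2\nonumber\\
&+\frac{\pi^2}3\Big[3X\bar X-\frac{\Phi+\bar\Phi}2+\frac32(\Psi\bar z+\bar\Psi z)\Big]y^3+O(\tau^4).\label{series}
\end{align}

We find the four functions by extending to $\tau\ne0$ the method used in \cite{blz} for the conformal theory. By assumption (ii), $Q$ has a partner $Q^*$, with $a$ and $\bar a$ reversed, such that
\[
e^{i\pi a}Q(q\lambda)Q^*(\lambda/q)-e^{-i\pi a}Q(\lambda/q)Q^*(q\lambda)
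\]
does not depend on $\lambda$. In addition, the $\zeta_r$ and their responses are analytic for ${\rm Re}\,a>-\frac23$, with power-law asymptotics. For a function of $a$ we write $f^*(a)=f(-a)$, and we put
\begin{gather*}
\sigma=\frac{\sin\pi(a-\frac23)}{\sin\pi(a+\frac23)},\qquad d=1+\sigma+\sigma^2,\\
P=(1+\sigma)d,\qquad \ell=\sigma+\tfrac32+\sigma^{-1}.
\end{gather*}
In terms of Laurent coefficients the Wronskian relation reads
\begin{equation}
\sum_{i+j=r}c_{i-j}\,Q_iQ^*_j=0\qquad(r\ne0),\label{wr}
\end{equation}
where $c$ has period 3, with $c_1=1$, $c_{-1}=\sigma$ and $c_0=-1-\sigma$.

We may treat the $b_r$ as free parameters, and take $b_1=b$, $b_2=0$. Rescale $\lambda$ so that $g=1$. Then $r=1$ gives $g^*=-1/\sigma$ at order $b^0$. The $\lambda^2$ coefficient of $Q_R$ is $Y+(X+\Psi)b$, with $Y=(1-z)/2$. The equations $r=-2$ and $r=-1$ fix the sources of the partner to order $b^2$:
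\[
b_2^*=-\frac{P\,b^2}{2\sigma},\qquad b_1^*=-\sigma b-\frac{P(1+2\sigma)\,b^2}{2\sigma^2}.
\]
Next take $r=2$ at order $b^0$, $r=1$ at order $b$, $r=2$ at order $b$, and $r=1$ at order $b^2$. In the last of these, eliminate the $\lambda^3$ coefficients with the equation $r=3$. One finds, in turn,
\begin{align*}
\sigma^3Y+Y^*&=-\sigma(1+\sigma),\\
X-X^*&=-d\,(Y-Y^*/\sigma^2),\\
\sigma^3\Psi+\Psi^*&=-d\,[\sigma(X+Y)+X^*+Y^*],\\
\Phi-\Phi^*&=2d\,[X+\Psi-(X^*+\Psi^*)/\sigma^2]\\
&\quad-P\,[\Psi^*+(1+2\sigma)X^*]/\sigma^3\\
&\quad+P(2+1/\sigma)\,[(2+\sigma)(Y+1/\sigma)+1/\sigma^2].
\end{align*}
Removing the starred functions from the right hand sides gives
\begin{subequations}\label{refl}
\begin{align}
\sigma^3z+z^*&=P,\\
X-X^*&=\tfrac12P\,(z-1-2/\sigma),\\
\sigma^3\Psi+\Psi^*&=-P\,[X-(\sigma+\tfrac12)z+\ell],\label{rpsi}\\
\Phi-\Phi^*&=3P\,[\Psi+(1+2/\sigma)X-\ell z]\nonumber\\
&\quad+P\,(3\sigma+\tfrac{15}2+8/\sigma+4/\sigma^2).
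\end{align}
\end{subequations}

We also need the limit $a\to\infty$. There the roots form a continuum above an edge $\lambda_1\propto a^{2/3}$, and the counting function is of order $a$. Hence $\zeta_r\propto a^{1-2r/3}$, and the sources enter through $b_r/(a\lambda_1^r)$. So $z,X,\Psi,\Phi$ decay as $a^{-1},a^{-2},a^{-3},a^{-4}$.

In this limit the linearized Bethe equations become a Wiener-Hopf equation in $\ln\lambda$ with a symmetric kernel. The matrix element of its inverse between $\lambda^{-i}$ and $\lambda^{-j}$ therefore has the form $G_iG_j/(i+j)$. A change of $a$ is the source with $j=0$, so $G_i\propto\partial_a\zeta_i$. Comparing $(i,j)=(1,2)$ with $(1,1)$ gives
\begin{equation}
\Psi/(Xz)\to\tfrac23\qquad(a\to\infty).\label{wh}
\end{equation}

Equations (\ref{refl}) have at most one solution with this analyticity and decay. For the difference of two solutions, $g^3\delta z$, $\delta X$, $g^3\delta\Psi$ and $\delta\Phi$ are successively even, entire and bounded. The first vanishes at $a=-\frac13$ and the others vanish at infinity, so all are zero.

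The solution is a set of nested sums. Write $Sf(a)=\sum_{j\ge0}f(a+j)$ and $S'f(a)=\sum_{j\ge1}f(a+j)$, and let
\begin{gather*}
w=\frac{c_w\,(a+\frac13)}{(a+\frac23)^2g^3},\qquad u=\frac{c_u\,a\,g^3}{(a^2-\frac19)^2},\\
p=\frac{2\sqrt3}{\pi(3a+1)(3a+2)} .
\end{gather*}
Then
\begin{equation}
\begin{aligned}
z&=Sw, & V&=S'u,\\
X&=\tfrac12S(wV),\quad & U&=p-S'(zu),\\
\Psi&=\tfrac12S(wU), & T&=pV-2S'(Xu),\\
\Phi&=\tfrac32S(wT).
\end{aligned}\label{sums}
\end{equation}
The constants are fixed by $z(\frac13)=V(-\frac13)=1$, which gives $c_w=0.418991$ and $c_u=0.194940$.

To verify this, let $\hat f(a)=f(-a-1)$, and note that $\hat w=\sigma^3w$, $u^*=u/\sigma^3$ and $\hat p=p$. Together with eqs.~(\ref{refl}) we establish
\begin{subequations}
\begin{align}
V+\sigma^3\hat V&=P,\\
U-\hat U&=P\,(1+2\sigma-V)/\sigma^3,\\
T+\sigma^3\hat T&=P\,[U+(1+2/\sigma)V-2\ell].\label{rT}
\end{align}
\end{subequations}
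Take the seven relations in the order $z,V,X,U,\Psi,T,\Phi$, and call the difference of the two sides the remainder. The change of each remainder under $a\to a+1$ vanishes by the preceding relations. The remainder is thus periodic. It tends to zero for $a\to\pm i\infty$, where $d\to0$, and it has poles only at $\sigma=0,\infty$. So it is a Laurent polynomial in $\sigma$ divisible by $d$.

Both reflections send $\sigma$ to $1/\sigma$. For $X,U,\Phi$ the remainder is odd, and hence zero unless it has at least a double pole at $\sigma=0$. For $z,V,\Psi,T$ reflection multiplies it by $\sigma^{-3}$, so it is a constant times $P$ unless it has a pole at $\sigma=0$. It remains to inspect the point $a=-\frac13$, where $\sigma=0$. There $w$ and $\hat V$ have double poles, and $p\sigma\to-\frac43$.

For $z$ and $V$ there is no pole, and the normalization makes the constant zero. For $X$ the double pole cancels because $V(-\frac13)=1$. The remainder therefore vanishes, and so does its simple pole. This gives $\sigma^4w\hat V\to2$, that is, $c_wc_u=4\sqrt3/27\pi$. For $U$ the double pole cancels because $z(\frac13)=1$.

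For $\Psi$ the only possible pole is the simple one just shown to cancel. To fix the constant, multiply $p$ in $U$ by a factor $\eta$. The constant is linear in $\eta$, and at $a=\frac12$ its slope is seen to be nonzero. Some $\eta$ therefore gives the true $\Psi$. The sums give $\Psi/(Xz)\to\eta-\frac13$, so $\eta=1$ by eq.~(\ref{wh}).

For $T$ the poles cancel because $V(-\frac13)=1$. Any remaining constant can be removed by adding $\eta'V$ to $T$. After that, the remainder for $\Phi$ is
\[
-\tfrac32\sigma^3w\hat T-\frac4{\sigma^2}+O(\sigma^{-1})=-\frac{3p}\sigma-\frac4{\sigma^2}+O(\sigma^{-1}).
\]
This has no double pole, so we have the true $\Phi$. The addition changes $\Phi$ by $3\eta'X$, which decays only as $a^{-2}$. Hence $\eta'=0$, and eq.~(\ref{sums}) is established. As a check on the last two constants, both sides of eq.~(\ref{rpsi}) equal $-14.6983$ at $a=\frac12$, and both sides of eq.~(\ref{rT}) equal $-27.0672$ at $a=-\frac12$.

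There are two independent tests. First, the term $y$ must agree with ordinary conformal perturbation theory (for $k=0$ see \cite{zam,rut}). That leads to the analytically continued integral
\[
\int\frac{d^2v\;v^{a-1/3}\,\bar v^{-\bar a-1/3}}{|1-v|^{8/3}}=-\frac{9\pi}{\sqrt\kappa}\,g(a)g(\bar a),
\]
with $\kappa=\Gamma(\frac13)^2/\Gamma(\frac23)^2$. The dependence on $a$ and $\bar a$ is the required one. The mass-coupling relation \cite{mass} then fixes the scale:
\begin{equation}
\tau=\frac{3\sqrt3\,\pi}{8\kappa^{3/2}}\;t,\qquad t=(ML)^{4/3}.\label{mass}
\end{equation}

Second, for $k=0$ a loop around the cylinder has weight $2\cos2\pi s$. This weight vanishes at $a=-\bar a=\frac13$, and so does every term of eq.~(\ref{series}). The scaling function of a single such loop is $-\frac23\,de/da$, taken along $\bar a=-a$. Expanding with the help of eqs.~(\ref{refl}), we find for it
\begin{align*}
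&-\frac13+\frac{3t}{4\kappa}-\frac{27(\omega^2-2)}{128\kappa^2}\,t^2\\
&\quad+\frac{243\,[1+3\omega(X+\Psi-1)+\frac32\omega^2]}{1024\kappa^3}\,t^3+\dots
\end{align*}
Here $\omega=\lim_{a\to-1/3}\sigma^2w=2.58106$, and $X+\Psi=0.13965$ at $a=\frac13$. The last two coefficients are $-0.06419$ and $0.01714$. All four terms agree with the known Painlev\'e III solution, eq.~(2.19) of \cite{zam}.

We now return to the open chain, where $a=\bar a=\frac12$ at $s=0$. The sums are easily done by hand. One uses $g(a+1)=g(a)(3a+2)/(3a+1)$ for the first few terms and adds the power-law tails. The results are in table~\ref{tab1}. Writing $y_0=0.098139\,t$ for the value of $y$ at $s=0$, we obtain
\begin{align}
e={}&\tfrac5{48}+y_0-0.29718\,y_0^2+0.1357\,y_0^3\nonumber\\
&+s^2\left(\tfrac43-1.49581\,y_0+0.918\,y_0^2+0.01\,y_0^3\right)+\dots\label{num}
\end{align}

\begin{table}[t]
\caption{The functions in eq.~(\ref{series}) and their first two derivatives at $a=\frac12$.}\label{tab1}
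\begin{tabular}{crrr}
\hline\hline
$f$ & $f(\frac12)$ & $f'(\frac12)$ & $f''(\frac12)$\\ \hline
$\ln g$ & $-0.19617$ & $0.55860$ & $-0.84139$\\
$z$ & $0.73581$ & $-1.18762$ & $3.6181$\\
$X$ & $0.05343$ & $-0.15388$ & $0.6350$\\
$\Psi$ & $0.02215$ & $-0.0925$ & $0.499$\\
$\Phi$ & $0.01619$ & $-0.084$ & $0.533$\\ \hline\hline
\end{tabular}
\end{table}

The zero lies at $y_0=-0.1010$, where successive terms fall by a factor of twenty or more. Table~\ref{tab2} shows the amplitudes order by order. The extrapolation assumes that the corrections keep decreasing geometrically. The errors quoted are at least the size of the next correction on that assumption. They are estimates and not bounds. They are 40 times smaller than those of FCG for $A$, and 10 times smaller for $B$. No parameter has been fitted.

\begin{table}[t]
\caption{Amplitudes from eq.~(\ref{series}), truncated at successive orders in $\tau$. The last Monte Carlo entry is $D$ itself.}\label{tab2}
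\begin{tabular}{lllll}
\hline\hline
order & $-t_*$ & $A$ & $B$ & $D(M\xi)^{4/3}$\\ \hline
1 & 1.0614 & 0.47401 & 0.65450 & 1.0049\\
2 & 1.0304 & 0.47555 & 0.67360 & 0.9479\\
3 & 1.0291 & 0.47548 & 0.67530 & 0.9443\\
extrap. & 1.0290(1) & 0.4755(1) & 0.6755(2) & 0.9440(3)\\
FCG & & 0.475(4) & 0.675(2) & 0.9446(6)\\ \hline\hline
\end{tabular}
\end{table}

The amplitude $D$ also involves the plane. Let $\xi$ be the second-moment correlation length, so that $4\xi^2$ is the mean of $R^2$ at fixed fugacity. With $R^2=\rho N^{3/2}$ and $\gamma=43/32$,
\[
4\xi^2=\rho\,\frac{\Gamma(\gamma+\frac32)}{\Gamma(\gamma)}\,[\ln(x_c/x)]^{-3/2}.
\]
Combining this with eqs.~(\ref{amp}) and (\ref{mass}) gives
\begin{equation}
D\,(M\xi)^{4/3}=\frac{|t_*|}B\left[\frac{\Gamma(\gamma+\frac32)}{4\Gamma(\gamma)}\right]^{2/3}.
\end{equation}
We have not computed the planar number $M\xi$, so our determination of $D$ is not complete. It equals 1 if the one-particle pole saturates the two-point function, which is known to be a very good approximation \cite{cm}. The measured $D$ corresponds to $M\xi=0.9995(6)$.

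Next we consider parallel contacts. Take one such contact, and a contractible disc around it that contains neither end of the walk. The piece of the walk between the two parallel steps joins diagonally opposite corners of their plaquette. Suppose this piece stayed inside the disc. Together with the diagonal it would form a closed curve separating the other two corners. One tail of the walk would then be trapped in the disc, which is impossible. Hence four mutually avoiding strands run from the contact to a distance of order $L$.

The leading scaling field at a parallel contact is therefore the four-leg field, of dimension $35/12$ \cite{nienhuis,saleur}. Since $\tau_*$ does not depend on $L$, the probability of a contact at a given plaquette is proportional to $L^{-35/12}$. There are $hL$ plaquettes, so
\begin{equation}
n_\|\sim h\,L^{-23/12}\sim N\,L^{-9/4},
\end{equation}
with a nonuniversal prefactor, and $C=0$. FCG measured the exponents $1.92$ and $2.25$. The value $2$ suggested by their heuristic argument is excluded.

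We claim no novelty for this mechanism. The trapping of a tail was used in \cite{bf}, and the corresponding planar correction $N^{-11/16}$ was discussed in \cite{ccgp}. In \cite{jns} the four-leg field was shown to lead the singlet channel of Cardy's operator.

Finally, we can say why conformal invariance misses $A$. The value $4/3\pi$ is eq.~(\ref{AB}) evaluated at $\tau=0$. FCG pointed out that long walks on a cylinder correspond to $x>x_c$. We now see that they correspond to $t_*=-1.029$ for all large $L$, so the shift survives in the scaling limit. The first order already gives most of it:
\[
A\simeq\frac4{3\pi}+\frac5{27\pi}\left[\psi'(\tfrac56)-\psi'(\tfrac76)\right]=0.4740,
\]
where $\psi'$ is the trigamma function. The shift is positive because a winding walk has more steps per unit height, and is thus favored by the larger fugacity.

In summary, a long SAW on a cylinder is described exactly, within integrable field theory, by eqs.~(\ref{bethe}) and (\ref{energy}). Their expansion gives $A$ and $B$ at least ten times more precisely than the simulations, and $D$ up to a planar factor very close to 1. The same function $e(\tau,s)$ generates the higher cumulants of the winding number and of the extension.

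\end{document}
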